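# A short proof of the Sadovek–Soberón theorem on bisections by parallel hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadovek and Soberón proved that if the Stirling number $S(d+m+k-1,k)$ is odd, then any $d+m+k-1$ mass assignments on the $d$-dimensional subspaces of $\mathbb R^{d+m}$ can be bisected, in some subspace, by at most $k$ parallel hyperplanes. Their proof computes a parametrized Fadell–Husseini index. We give a short proof that uses no homology or cohomology. It counts the zeros of one explicit polynomial map on a product of three spheres. The proof also allows $d-1$ directions of the subspace to be prescribed.

## 1. Introduction

Finitely many parallel hyperplanes cut a Euclidean space into regions. Colouring these alternately black and white gives the *chessboard colouring*. It *bisects* a measure if the two colours have equal measure.

A *mass assignment* $\mu$ on the $d$-dimensional linear subspaces of $\mathbb R^N$ gives each such subspace $V$ a finite Borel measure $\mu^V$ that is absolutely continuous with respect to Lebesgue measure on $V$. The dependence on $V$ is continuous: when the subspaces are identified with $\mathbb R^d$ by continuously varying orthonormal bases, the integral of each bounded continuous function on $\mathbb R^d$ varies continuously. This is the definition of [SS], written in local coordinates.

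The Stirling number $S(n,k)$ counts the partitions of $\{1,\dots,n\}$ into $k$ nonempty blocks.

**Theorem 1.** *Let $d,k\ge1$ and $m\ge0$. Put $N=d+m$ and $n=N+k-1$, and suppose that $S(n,k)$ is odd. Let $\mu_1,\dots,\mu_n$ be mass assignments on the $d$-dimensional linear subspaces of $\mathbb R^N$. Then there are such a subspace $V$ and at most $k$ parallel hyperplanes in $V$ whose chessboard colouring bisects each of $\mu_1^V,\dots,\mu_n^V$.*

*Moreover, $V$ can be chosen to contain any given $(d-1)$-dimensional linear subspace $W$.*

### Previous results

Without its last sentence, Theorem 1 is the main theorem of Sadovek and Soberón [SS, Theorem 1.4]. Theirs is the only earlier proof of the general case that I know. It has three parts:

1. It lifts the measures along a moment curve and builds a test map from two successive choices of auxiliary hyperplanes.
2. It computes the Fadell–Husseini indices of two $\mathbb Z_2^2$-equivariant fibre bundles.
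3. It solves an ideal membership problem over the cohomology ring of the Grassmannian. This gives a binomial coefficient that is known to have the parity of $S(n,k)$.

Several special cases have other proofs.

- The case $k=1$ is due to Schnider [Sc]. Axelrod-Freed and Soberón [AS] showed that $W$ can be prescribed there.
- The case $k=2$, $m=0$ is due to Soberón and Takahashi [SoT]. Blagojević and Crabb [BC] reproved and extended it.
- Lessure and Soberón [LS] proved the case $k=2$ for all $m$, also with $W$ prescribed. They use a homotopy argument on the product of a sphere and a Stiefel manifold.
- The case $m=0$ is due to Hubard and Soberón [HS], as part of a theorem on several families of parallel hyperplanes. They approximate the measures by finite sets and follow the bisecting arrangements through the degenerate positions of a motion of the points.

### What is new

The contribution is the proof in Section 2, which needs none of the three parts listed above. We parametrize the subspace, the direction and the cuts together by $S^m\times S^{d-1}\times S^k$, which has dimension exactly $n$. The test map integrates the sign of a polynomial. We compare it with the map that evaluates the same polynomial at $n$ generic points. The orbits of zeros of this second map correspond to the partitions counted by $S(n,k)$. All values of $d,k,m$ are treated at once, including $d=1$ and $m=0$.

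The last sentence of Theorem 1, which is not stated in [SS], comes at no extra cost. Section 3 contains two complements that the proof does not use: an example showing that the parity hypothesis cannot be dropped, and a short proof of the vector bundle theorem of [SS].

Several ideas are borrowed. Bisecting by the sign of a polynomial goes back to Stone and Tukey [StT], and one-variable polynomials underlie the lifting in [SS]. Comparison with a model map is the method of Bárány's proof of the Borsuk–Ulam theorem [Bá]; see Musin [Mu] for a general form, and [HK, LS] for applications to bisections. The observation that generic points are covered by exactly $S(n,k)$ families of $k$ parallel hyperplanes is from [HS]. We prove everything we need from these ideas.

### Tools

Apart from smooth approximation of continuous maps, the proof uses three textbook facts [GP, Chapter 2, §§1–3].

- **(T1)** (Sard's theorem with parameters.) Let $M$ and $A$ be manifolds without boundary and $H:M\times A\to\mathbb R^n$ a smooth submersion. Then $0$ is a regular value of $H(\cdot,a)$ for almost every $a\in A$.
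- **(T2)** Let $M$ be a compact $(n+1)$-manifold with boundary. If $0$ is a regular value of a smooth map $h:M\to\mathbb R^n$ and of $h|_{\partial M}$, then $h^{-1}(0)$ is a compact $1$-manifold with boundary $h^{-1}(0)\cap\partial M$.
- **(T3)** A compact $1$-manifold has an even number of boundary points.

## 2. Proof of Theorem 1

Fix $W$, and consider the following unit spheres:

- $S^m$ in $W^\perp$, with points $u$;
- $S^{d-1}$ in $W\times\mathbb R$, with points $(w,s)$;
- $S^k$ in the space of real polynomials $p(t)$ of degree at most $k$, where $1,t,\dots,t^k$ is an orthonormal basis.

The product $X=S^m\times S^{d-1}\times S^k$ is a compact $n$-manifold without boundary. A point $x=(u,w,s,p)$ of $X$ determines a $d$-dimensional subspace, a unit vector in that subspace, and a nonzero polynomial on $\mathbb R^N$:
$$
V=W+\mathbb Ru,\qquad v=w+su,\qquad q_x(y)=p(\langle v,y\rangle).
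$$

The three commuting involutions
$$
\alpha x=(-u,w,-s,p),\qquad \beta x=(u,-w,-s,p(-t)),\qquad \gamma x=(u,w,s,-p)
$$
generate a group $G$ of order $8$, which acts freely on $X$. Indeed, suppose $\alpha^a\beta^b\gamma^c$ fixes $x$, with $a,b,c\in\{0,1\}$. The coordinate $u$ forces $a=0$, then $(w,s)$ forces $b=0$, and then $p$ forces $c=0$.

Put $\chi(\alpha^a\beta^b\gamma^c)=(-1)^c$. Call a map $F$ from $X$ to a vector space *equivariant* if $F(\sigma x)=\chi(\sigma)F(x)$ for all $\sigma\in G$. The group does not change $V$, and the map $x\mapsto q_x$ is equivariant. So the following two maps $f,g:X\to\mathbb R^n$ are equivariant:
$$
f_i(x)=\int_V \operatorname{sgn} q_x\,d\mu_i^V,\qquad\qquad g_i(x)=q_x(a_i)\qquad(i=1,\dots,n).
$$
The points $a_1,\dots,a_n\in\mathbb R^N$ will be chosen in Step 2.

### Step 1. The map $f$ is continuous, and its zeros give bisections

Suppose $f(x)=0$. Take the hyperplanes $\{y\in V:\langle v,y\rangle=t\}$, where $t$ runs over the real roots at which $p$ changes sign. They are parallel, and there are at most $k$ of them. The zero set of $q_x$ in $V$ is a finite union of hyperplanes, so it has measure zero. Outside this set, the two chessboard colours are $\{q_x>0\}$ and $\{q_x<0\}$. Hence every $\mu_i^V$ is bisected, and $V\supset W$.

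For continuity, fix $i$ and identify $W\times\mathbb R\cong\mathbb R^d$ with $V$ by $(y',y'')\mapsto y'+y''u$. Then $\mu_i^V$ becomes a continuous family of measures $\nu_x$ on $\mathbb R^d$, and $q_x$ becomes $r_x(y)=p(\langle (w,s),y\rangle)$.

Fix $x_0\in X$ and $\varepsilon>0$. The open set $\{r_{x_0}\ne0\}$ has full $\nu_{x_0}$-measure. So there is a continuous $\varphi:\mathbb R^d\to[0,1]$, with compact support in this set, such that $\int(1-\varphi)\,d\nu_{x_0}<\varepsilon$. For $x$ near $x_0$ we still have $\int(1-\varphi)\,d\nu_x<\varepsilon$, and $\operatorname{sgn}r_x=\operatorname{sgn}r_{x_0}$ on the support of $\varphi$. Therefore
$$
\Big|f_i(x)-\int\varphi\,\operatorname{sgn}r_{x_0}\,d\nu_x\Big|<\varepsilon .
$$
The integrand here is bounded and continuous, so the integral is continuous in $x$. Since $\varepsilon$ is arbitrary, $f_i$ is continuous at $x_0$.

### Step 2. For generic $a_i$, the map $g$ has exactly $8\,S(n,k)$ zeros, all regular

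For a partition $\pi$ of $\{1,\dots,n\}$, let
$$
L_\pi=\{v\in\mathbb R^N:\ \langle v,a_i\rangle=\langle v,a_j\rangle\text{ whenever $i$ and $j$ lie in the same block}\}.
$$
Choose the points $a_i$ so that:

- **(a)** if $\pi$ has fewer than $k$ blocks, then $L_\pi=0$;
- **(b)** if $\pi$ has exactly $k$ blocks, then $L_\pi$ is a line not contained in $W$.

*Such points exist.* Suppose $\pi$ has $\ell$ blocks. In each block, subtract one chosen point from each of the others. This gives $n-\ell$ difference vectors whose orthogonal complement is $L_\pi$. As the $a_i$ vary, these vectors take arbitrary values. If $\ell<k$, there are at least $N$ of them, and (a) holds when the first $N$ form a basis. If $\ell=k$, there are $N-1$ of them, and (b) holds when they form a basis together with a fixed nonzero vector of $W^\perp$. So we only need finitely many determinants to be nonzero. Each is a nonzero polynomial in the coordinates of the $a_i$, so this can be arranged.

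*Counting the zeros.* We have $g(x)=0$ exactly when all the numbers $t_i=\langle v,a_i\rangle$ are roots of $p$. In that case, grouping the indices by the value of $t_i$ gives a partition $\pi$ with at most $k$ blocks and $v\in L_\pi$. By (a), $\pi$ has exactly $k$ blocks.

Conversely, fix a partition $\pi$ with $k$ blocks.

- By (b), there are two unit vectors $v\in L_\pi$. For either of them, the $k$ blocks give $k$ distinct values $t_i$, by (a).
- Given $v$, exactly two polynomials $p\in S^k$ vanish at these $k$ values.
- Since $v\notin W$, there are exactly two ways to write $v=w+su$. They differ by the sign of $(s,u)$, and both have $s\neq0$.

Thus each partition into $k$ blocks arises from exactly $8$ zeros.

*Regularity.* Let $x$ be a zero, with partition $\pi$, and let $(\dot u,\dot w,\dot s,\dot p)$ be a tangent vector in the kernel of $dg_x$. With $\dot v=\dot w+\dot s\,u+s\,\dot u$, this means that
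$$
\dot p(t_i)+p'(t_i)\,\langle\dot v,a_i\rangle=0\qquad(i=1,\dots,n).\tag{1}
$$
The polynomial $p$ has $k$ distinct roots and degree at most $k$, so $p'(t_i)\ne0$. By (1), $\langle\dot v,a_i\rangle$ depends only on $t_i$. Hence $\dot v\in L_\pi=\mathbb Rv$. But $\dot v\perp v$, because $|v|=1$ on $X$, so $\dot v=0$. The three summands of $\dot v$ are mutually orthogonal and $s\ne0$, so $\dot w$, $\dot s$ and $\dot u$ all vanish.

Now (1) says that $\dot p$ vanishes at the $k$ roots of $p$, so $\dot p\in\mathbb Rp$. But $\dot p\perp p$, so $\dot p=0$. Thus $dg_x$ is injective, and it is bijective because $\dim X=n$.

### Step 3. If $f$ has no zero, then $S(n,k)$ is even

Suppose $f$ has no zero. Choose a smooth map $F:X\to\mathbb R^n$ with $\max|F-f|<\min|f|$, and put
$$
\tilde f(x)=\frac18\sum_{\sigma\in G}\chi(\sigma)F(\sigma x).
$$
This map is smooth and equivariant. It has no zero, because $|\tilde f-f|\le\max|F-f|<\min|f|$.

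Let $\mathcal P$ be the space of polynomials of degree at most $k$ on $\mathbb R^N$. For a linear map $\Lambda:\mathcal P\to\mathbb R^n$, define an equivariant homotopy from $g$ to $\tilde f$ by
$$
h_\Lambda(x,\tau)=(1-\tau)\,g(x)+\tau\,\tilde f(x)+\tau(1-\tau)\,\Lambda(q_x),\qquad 0\le\tau\le1 .
$$
For $0<\tau<1$, the derivative with respect to $\Lambda$ is surjective, because $q_x\ne0$. By (T1), we can fix $\Lambda$ so that $0$ is a regular value of $h_\Lambda$ on $X\times(0,1)$. At $\tau=0$ the map is $g$, whose zeros are regular by Step 2. At $\tau=1$ it has no zeros.

By (T2), $Z=h_\Lambda^{-1}(0)$ is a compact $1$-manifold with boundary $g^{-1}(0)\times\{0\}$. The group $G$ acts freely on $Z$, so $Z/G$ is also a compact $1$-manifold. By Step 2 it has exactly $S(n,k)$ boundary points. By (T3), $S(n,k)$ is even.

Since $S(n,k)$ is odd by hypothesis, $f$ has a zero. By Step 1, this proves Theorem 1. ∎

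## 3. Two complements

### The parity hypothesis cannot be dropped

Take $d=m=1$ and $k=3$, so that $n=4$ and $S(4,3)=6$. On the line spanned by a unit vector $v=(v_1,v_2)\in\mathbb R^2$, consider the four measures supported on $\{tv:|t|\le1\}$ with densities
$$
1,\qquad t^2,\qquad 2+v_1t-v_2t^3,\qquad 2+v_2t+v_1t^3 .
$$
These are nonnegative and unchanged by $(v,t)\mapsto(-v,-t)$, so they define four mass assignments. For every $v$, they span the polynomials of degree at most $3$.

A chessboard colouring of the line with at most three cuts is given by $\operatorname{sgn}p$ for a nonzero polynomial $p$ of degree at most $3$. If it bisected all four measures, then $\int_{-1}^1\rho\,\operatorname{sgn}p\,dt=0$ would hold for each of the four densities $\rho$. By linearity it would hold for $\rho=p$, which is impossible.

This example has $m=1$, so it does not decide the Soberón–Takahashi conjecture [SoT] that no parity hypothesis is needed when $m=0$.

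### Vector bundles

Sadovek and Soberón deduce their main theorem from a statement about vector bundles. Its hypothesis is cohomological, so here we do use cohomology, with coefficients in $\mathbb F_2$. The test map of Section 2 gives a short proof of this statement too. Mass assignments on a Euclidean vector bundle are defined as in Section 1, with the fibres in place of the subspaces.

**Theorem 2** ([SS, Theorem 4.2]). *Let $d,k,n\ge1$, and let $E\to B$ be a Euclidean vector bundle of rank $d$ over a paracompact space. In $H^*(B)[t_1,t_2]$, put*
$$
P=\sum_{i=0}^d w_i(E)\,t_1^{d-i},\qquad Q=(t_1+t_2)^{\lceil k/2\rceil}\,t_2^{\lfloor k/2\rfloor}.
$$
*If $t_2^{\,n-1}\notin(P,Q)$, then any $n$ mass assignments on $E$ are simultaneously bisected, in some fibre, by the chessboard colouring of at most $k$ parallel hyperplanes.*

*Proof.* We use the projective bundle theorem [Hu, Chapter 17, §2]. For a real vector bundle $\xi$ of rank $r$ over a paracompact space $Y$, it states that
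$$
H^*(\mathbb P(\xi))=H^*(Y)[t]\Big/\Big(\sum_{i=0}^r w_i(\xi)\,t^{r-i}\Big),
$$
where $t$ is the first Stiefel–Whitney class of the tautological line bundle.

Let $L$ be the tautological line bundle on $\mathbb P(E)$, let $t_1=w_1(L)$, and put $\eta=\bigoplus_{j=0}^kL^{\otimes j}$. The total Stiefel–Whitney class of $\eta$ is $\prod_{j=0}^k(1+jt_1)$, and $\prod_{j=0}^k(t_2+jt_1)=t_2Q$. Hence
$$
H^*(\mathbb P(\eta))=R[t_2]/(t_2Q),\qquad\text{where } R=H^*(B)[t_1]/(P).
$$

Identify $v^{\otimes j}$ with the function $\langle v,\cdot\rangle^j$. The fibre of $\eta$ over a line $\mathbb Rv\subset E_b$ then consists of the functions $q=p(\langle v,\cdot\rangle)$ on $E_b$ with $\deg p\le k$. On the sphere bundle of $\eta$, define
$$
f(q)=\Big(\int_{E_b}\operatorname{sgn}q\,d\mu_i^{E_b}\Big)_{i=1}^n .
$$
By the argument of Step 1, applied in local trivializations, $f$ is continuous and its zeros give the required bisections. Also $f(-q)=-f(q)$.

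If $f$ has no zero, then $f/|f|$ induces a map $\mathbb P(\eta)\to\mathbb{RP}^{n-1}$ that pulls the tautological line bundle back to the tautological line bundle. So $t_2^n=0$ in $H^*(\mathbb P(\eta))$, which means that $t_2Q$ divides $t_2^n$ in $R[t_2]$. Since $t_2$ is not a zero divisor in $R[t_2]$, it follows that $Q$ divides $t_2^{n-1}$ there. This contradicts the hypothesis. ∎
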